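# Random Turán numbers of expansions: a stronger general bound, cliques, and cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve Nie's upper bound on the random Turán number of hypergraph expansions by a polynomial factor. As a consequence we determine this number, up to a factor $n^{o(1)}$, for every degenerate expansion of a complete hypergraph. For loose odd cycles we prove a further improvement, which is optimal for large uniformity if dense hypergraphs of high girth exist. Finally, we disprove the Mubayi–Yepremyan conjecture on the 3-uniform loose 4-cycle.

## 1. Introduction

Let $\mathrm{ex}(G^r_{n,p},F)$ be the largest number of edges in an $F$-free subgraph of the binomial random $r$-graph. The *expansion* $G^{(r)}$ of a $q$-graph $G$ is obtained by adding $r-q$ new vertices to each edge. A *tight $k$-tree* is built from one $k$-edge by repeatedly adding an edge that consists of a new vertex and $k-1$ vertices of an earlier edge, its *parent*.

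Throughout, $q\ge2$, $G$ is fixed and is not a matching, and neither $G$ nor its subgraphs have isolated vertices. The notation $\tilde O$ hides powers of $\log n$. For $G'\subseteq G$ with at least two edges, put
$$\rho(G')=\frac{v(G')-q}{e(G')-1},\qquad s=\min_{G'}\rho(G'),\qquad p_0=n^{-(r-q+s)}.$$
For $n^{-r}\ll p\ll p_0$ one can keep almost all edges, so we consider $p\ge p_0$.

### Previous results

The main theorem of Nie [8] states that if $G^{(k)}$ is a spanning subgraph of a tight $k$-tree, where $q\le k\le r$, then a.a.s.
$$\mathrm{ex}(G^r_{n,p},G^{(r)})\le O(pn^{r-1})+\tilde O\Big(n^{q-s}(p/p_0)^{\frac{s+k-q-1}{s+r-q}}\Big).\tag{1}$$
This is sharp for tight trees whose edges have no common vertex ($k=q$) and for the simplex $K^q_{q+1}$ ($k=q+1$).

Sharp bounds are also known for $C_{2\ell}^{(r)}$ with $r\ge4$ (Mubayi–Yepremyan [7], Nie [9]). Nie and Spiro [11, 12] obtained them for large expansions of strictly balanced Sidorenko hypergraphs, and for many expansions of complete bipartite and theta graphs. Jiang and Longbrake [4] found the leading constant for large $p$ in some cases. For cliques and odd cycles, (1) is the best previous bound that I know of in the intermediate range of $p$.

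### New results

Define
$$\Phi(\rho,\lambda)=n^{q-\rho}\big(pn^{r-q+\rho}\big)^{\rho/(\rho+\lambda)}.$$

**Theorem 1.** Let $p\ge p_0$.

(a) Suppose that $q<k\le r$ and that there is a tight $k$-tree $T$ such that every edge of $G$ is contained in an edge of $T$. Then a.a.s.
$$\mathrm{ex}(G^r_{n,p},G^{(r)})\le O(pn^{r-1})+\tilde O\Big(n^{q-s}(p/p_0)^{\frac{s}{s+r-k+1}}\Big).$$

(b) If $r\ge v(G)$, then a.a.s.
$$\mathrm{ex}(G^r_{n,p},G^{(r)})\le O(pn^{r-1})+\tilde O\Big(\max_{G'}\Phi\big(\rho(G'),\,r-v(G)+v(G')-q\big)\Big).$$

Part (a) subtracts $k-q-1$ from both the numerator and the denominator of the exponent in (1). It is therefore a polynomial improvement for every $G$ when $k\ge q+2$. For $k\le q+1$, the sharp examples above rule out a general improvement. Part (b) is sharp for all complete $q$-graphs $K_t^q$.

**Theorem 2.** Let $2\le q<t\le r$ and $\rho_j=(j-q)/(\binom jq-1)$. For $p\ge p_0=n^{-(r-q+\rho_t)}$, a.a.s.
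$$\mathrm{ex}\big(G^r_{n,p},(K^q_t)^{(r)}\big)=n^{o(1)}\max\Big\{pn^{r-1},\ \max_{q<j\le t}\Phi(\rho_j,\,r-t+j-q)\Big\}.$$

The case $t=q+1$ was known [8]. For $r<t$ the expansion is not $r$-partite, and the theorems of Conlon–Gowers and Schacht apply.

There can be several intermediate phases. For example,
$$\mathrm{ex}\big(G^4_{n,p},(K^2_4)^{(4)}\big)=n^{o(1)}\max\{p^{1/6}n^2,\ p^{1/3}n^{7/3},\ pn^3\}\qquad(p\ge n^{-12/5}),$$
with transitions at $p=n^{-2}$ and $p=n^{-1}$. Here (1) gives $\tilde O(p^{7/12}n^3)$.

Odd cycles have $k=q+1$. Nie [8] suggested that (1) is not tight for those of length at least five. We confirm this.

**Theorem 3.** Let $r\ge3$, $\ell\ge2$ and $\sigma=1/((r-1)\ell-1)$.

(a) For $p\ge p_0=n^{-(r-1-1/(2\ell))}$, a.a.s.
$$\mathrm{ex}(G^r_{n,p},C^{(r)}_{2\ell+1})\le\tilde O\Big(pn^{r-1}+n^{1+\frac1{2\ell}}(p/p_0)^{\frac{\sigma}{2\ell+\sigma}}+n(pn^{r-1})^{\frac{\ell}{r\ell-1}}\Big).$$
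If $r\ge2\ell+1$, the last term can be omitted.

(b) There is a constant $C$ such that, for large $n$, every $n$-vertex $r$-graph with $\delta n^r\ge n^{r-1}(\log n)^C$ edges contains at least $\delta^{2\ell+1+\sigma}n^{(r-1)(2\ell+1)}(\log n)^{-C}$ copies of $C^{(r)}_{2\ell+1}$.

(c) Suppose there are $N$-vertex $r$-graphs with $N^{1+1/\ell-o(1)}$ edges and no Berge cycle of length at most $2\ell+1$. Then, for $r\ge2\ell+1$, part (a) is sharp up to a factor $n^{o(1)}$.

For $C_5^{(5)}$, for instance, the exponent of $p/p_0$ drops from $1/5$ to $1/29$. Deng, Han, Nie and Spiro [2] proved a version of (b) with a larger constant in place of $\sigma$. They also showed that $\sigma$ cannot be lowered under the hypothesis of (c). A related count for pentagons in linear triple systems is due to Mubayi and Solymosi [5].

Mubayi and Yepremyan [6] conjectured that $\mathrm{ex}(G^3_{n,p},C_4^{(3)})=n^{o(1)}\max\{n^{4/3},pn^2\}$ for $p\gg n^{-5/3}$; see also [9]. This is false.

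**Theorem 4.** For $n^{-7/9}\le p\le n^{-5/8}$, a.a.s.
$$\mathrm{ex}(G^3_{n,p},C_4^{(3)})=\Omega(p^{3/11}n^{17/11}).$$

At $p=n^{-2/3}$ this is $n^{15/11}$, whereas the conjecture predicts $n^{4/3+o(1)}$. Nie [9] proved the upper bound $O(pn^2)$ for $p\ge n^{-5/8}(\log n)^{13/4}$. Theorem 4 shows that this threshold is correct up to the logarithm. It also shows that $C_4$ is a negative example for [11, Question 1].

**Methods.** The upper bounds use random homomorphisms built from conditionally independent copies, as in the entropy approach to Sidorenko's conjecture of Li and Szegedy (see [13]). We work with pointwise information rather than its average, because the container method needs bounds on individual probabilities. Embedding along a tight tree comes from [1, 8]. The lower bounds follow the blow-up and deletion scheme used in [8].

## 2. Tools

### 2.1 Pointwise information

For a finitely valued random variable $X$, let $h(X)$ be $-\log\Pr[X=x]$ evaluated at $x=X$. Thus $h(X)$ is itself a random variable. Put
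$$h(X\mid Y)=h(X,Y)-h(Y),\qquad \iota(X;Y\mid Z)=h(X\mid Z)-h(X\mid Y,Z).$$
Write $U\lesssim V$ if for every $a>0$ there is a $C$ such that
$$\Pr[U>V+C\log\log n]\le(\log n)^{-a}$$
for large $n$. Constants never depend on the host hypergraph. Write $U\approx V$ if both $U\lesssim V$ and $V\lesssim U$. Boundedly many such relations can be added and chained. We use four facts.

* **(P1)** If $X$ takes at most $N$ values, then $h(X)\lesssim\log N$. Also $h(X\mid Y)\ge0$.
* **(P2)** $\iota(X;Y\mid Z)\gtrsim0$, and $\iota(X;Y\mid Z)=0$ if $X,Y$ are independent given $Z$.
* **(P3)** Condition on an event $\mathcal E$ of probability at least $(\log n)^{-O(1)}$. Then all relations $\lesssim$ persist, and the function $h'$ of the conditioned law satisfies $h'(X)\approx h(X)$.
* **(P4)** $\Pr[X=Y\text{ and }h(X\mid Y)\ge x]\le e^{-x}$.

The first three follow from Markov's inequality. Indeed, $\mathbb E e^{h(X)}\le N$ and $\mathbb Ee^{-\iota(X;Y\mid Z)}\le1$, while $\mathbb E[e^{h'(X)-h(X)}\mid\mathcal E]\le1$ and $h'(X)\ge h(X)+\log\Pr[\mathcal E]$. For (P4), condition on $Y$.

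By (P3), we may keep the notation $h$ after conditioning. By (P2) and the chain rule, the usual data-processing inequalities hold with $\lesssim$.

### 2.2 The host hypergraph

Let $H_0$ be an $n$-vertex $r$-graph with $m=\delta n^r\ge C_0n^{r-1}$ edges, and put $L=\log(1/\delta)\le\log n$. Fix a large constant $d_0$, and let $C_0$ be large in terms of $d_0$.

Take an $r$-partite subgraph with at least $r!m/r^r$ edges. Repeatedly delete all edges through an $(r-1)$-set of positive degree less than $d_0$. This leaves an $r$-partite $H$ with $\Theta(m)$ edges, in which every $(r-1)$-set has degree $0$ or at least $d_0$.

Let $X=(X_1,\dots,X_r)$ be a uniformly random edge of $H$ in uniformly random order. For a $j$-set $S\subseteq V(H)$, let $\pi(S)$ be the probability that $(X_1,\dots,X_j)$ equals a given ordering of $S$. For disjoint $I,S\subseteq[r]$, put
$$D(I)=|I|\log n-h(X_I),\qquad D(S\mid I)=D(S\cup I)-D(I).$$
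By (P1) and (P2),
$$D([r])\approx L,\qquad 0\lesssim D(S\mid I)\lesssim D(S\mid I')\quad\text{for }I\subseteq I'\subseteq[r]\setminus S.\tag{2}$$

**Lemma 5.** For $I\subseteq[r]$ and $1\le a\le r-|I|$,
$$\min_{S\subseteq[r]\setminus I,\ |S|=a}D(S\mid I)\lesssim\frac{a}{r-|I|}\,(L-D(I)).$$

*Proof.* Let $g_j$ be the average of $D(\{x\}\mid I\cup B)$ over $(j-1)$-sets $B\subseteq[r]\setminus I$ and $x\notin I\cup B$. By (2), $g_1\lesssim g_2\lesssim\dots\lesssim g_{r-|I|}$. Their sum is $D([r])-D(I)$. The average of $D(S\mid I)$ over $a$-sets $S$ is $g_1+\dots+g_a$. ∎

Let $\mathcal M_k$ be the event that $[k]$ minimises $D$ among the $k$-subsets of $[r]$. By symmetry, $\Pr[\mathcal M_k]\ge1/\binom rk$. Lemma 5 with $I=[k]\setminus S$ shows that, conditionally on $\mathcal M_k$,
$$D(S\mid[k]\setminus S)\lesssim\frac{|S|}{r-k+|S|}\,L\qquad(\emptyset\ne S\subseteq[k]).\tag{3}$$

### 2.3 From random maps to random Turán bounds

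Call a random map $\phi:V(G)\to V(H)$ *admissible* if both of the following hold.

* It is injective with probability at least $3/4$.
* For every edge $e$ of $G$, the set $\phi(e)$ is always a $q$-subset of an edge of $H$, and $h(\phi_e)\approx-\log\pi(\phi(e))$.

Here $\phi_U$ denotes the restriction of $\phi$ to $U$. For $G'\subseteq G$ define
$$\kappa(G')=\sum_{e\in G'}h(\phi_e)-h(\phi_{V(G')}).$$
This is zero when $G'$ is a single edge.

**Lemma 6.** Let $\phi$ be admissible. Suppose that $\kappa(G')\lesssim\log Q_{G'}$ for all nonempty $G'\subseteq G$, where the $Q_{G'}$ are positive numbers. Then there is a random embedding of $G^{(r)}$ in $H$ whose restriction to each $G'^{(r)}$ takes any given value with probability $\tilde O(Q_{G'}m^{-e(G')})$.

*Proof.* Given $\phi$, extend each $\phi_e$ independently to an ordered edge of $H$, using the law of $X$ given its first $q$ coordinates. Call the resulting map $\psi$. Given $\phi$ and the other extensions, a new vertex takes any particular value with probability at most $1/d_0$. So $\psi$ is injective with probability at least $2/3$. Moreover,
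$$h(\psi_{V(G'^{(r)})})=h(\phi_{V(G')})+\sum_{e\in G'}\log\big(r!\,e(H)\,\pi(\phi(e))\big)\approx e(G')\log m-\kappa(G').$$
Hence, with probability at least $1/2$, the map $\psi$ is injective and, for every $G'$, the left side is at least $\log(m^{e(G')}/Q_{G'})-C\log\log n$. Condition on this event. ∎

We use the following standard consequence of the hypergraph container theorem.

**Proposition 7** (Nie–Spiro [11, Proposition 2.6]). Let $F$ be an $r$-graph with at least two edges, and let $\tau(n,m)\ge1$ be non-increasing in $m$. Suppose that, for large $n$, every $n$-vertex $r$-graph with $m\ge M(n)$ edges has a nonempty family $\mathcal C$ of copies of $F$ in which any $j$ edges lie in $\tilde O\big(\frac{|\mathcal C|}m(\tau/m)^{j-1}\big)$ members, for $1\le j\le e(F)$. Then, whenever $m\ge M(n)$ and $pm\to\infty$, a.a.s.
$$\mathrm{ex}(G^r_{n,p},F)\le O(pm)+\tilde O(\tau(n,m)).$$

**Lemma 8.** Let $M\ge C_0n^{r-1}$. Let $\tau=\max_i a_i\delta^{-\gamma_i}$ be a finite maximum, where the $\gamma_i>0$ are constants and $n\le\max_i a_i\le pn^r$. Suppose every host with $m\ge M$ edges has an admissible map with $\kappa(G')\lesssim(e(G')-1)\log\tau$ for all $G'$. Then a.a.s.
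$$\mathrm{ex}(G^r_{n,p},G^{(r)})\le O(pM)+\tilde O\Big(\max_i a_i(pn^r/a_i)^{\gamma_i/(1+\gamma_i)}\Big).$$

*Proof.* Lemma 6 gives a probability measure $\mu$ on copies of $G^{(r)}$ under which any $j$ edges are covered with probability at most $\frac\Lambda m(\tau/m)^{j-1}$, where $\Lambda=(\log n)^{O(1)}$. If $\tau>m$, the case $j=1$ gives the same bounds with $m$ in place of $\tau$. So assume $\tau\le m$.

Put $R=\frac m\Lambda(m/\tau)^{e(G)-1}$, and place each copy $F$ in $\mathcal C$ independently with probability $R\mu(F)\le1$. By Chernoff's inequality, with positive probability $|\mathcal C|\ge R/2$ and any $j$ edges lie in at most $(\log n)^2(m/\tau)^{e(G)-j}$ members. This is the hypothesis of Proposition 7.

Apply that proposition with
$$m=\max\Big\{M,\ \max_i n^r\big(a_i/(pn^r)\big)^{1/(1+\gamma_i)}\Big\},$$
for which $pm\ge n$. ∎

## 3. Proof of Theorem 1

Let $G'\subseteq G$ have at least two edges and vertex set $U$, and fix an edge $e_0\in G'$. In each part we construct an admissible $\phi$ satisfying
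$$h(\phi_U\mid\phi_{e_0})\gtrsim(|U|-q)(\log n-L/\lambda),\tag{4}$$
where $\lambda=r-k+1$ in (a) and $\lambda=r-v(G)+|U|-q$ in (b).

This suffices. Since $h(\phi_e)\lesssim q\log n$, inequality (4) gives
$$\kappa(G')\lesssim(e(G')-1)\log\big(n^{q-\rho}\delta^{-\rho/\lambda}\big),\qquad\rho=\rho(G').\tag{5}$$
As $\delta\ge1/n$ and $\lambda\ge1$, the quantity $n^{q-\rho}\delta^{-\rho/\lambda}$ is non-increasing in $\rho$. So in (a) we may replace $\rho$ by $s$. Since $G$ is not a matching, $s\le q-1$. Lemma 8 with $M=C_0n^{r-1}$ now gives both bounds.

**Part (b).** Identify $V(G)$ with $[t]$, condition on $\mathcal M_t$, and put $\phi(i)=X_i$. This map is injective, and it is admissible by (P3). With $S=U\setminus e_0$, (2) and (3) give
$$D(S\mid e_0)\lesssim D(S\mid[t]\setminus S)\lesssim |S|L/\lambda.$$
This is (4).

**Part (a).** Let $\nu$ be the law of $(X_1,\dots,X_k)$ given $\mathcal M_k$. It is invariant under permutations of the coordinates. Map the first edge of $T$ according to $\nu$. Map each subsequent new vertex according to the conditional law of one coordinate of $\nu$, given the images of the other $k-1$ vertices of its edge.

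Every edge $f$ of $T$ then has law $\nu$. By (3) and (P3),
$$h(\phi_v\mid\phi_{f-v})\gtrsim\log n-L/\lambda\qquad(v\in f).$$

The probability of an outcome is $\prod_f\nu(\phi_f)/\prod_{ff'}\nu(\phi_{f\cap f'})$, where the denominator runs over parent–child pairs and uses the marginals of $\nu$. The edges containing any given vertex form a subtree of the parent–child tree. Hence the same law is obtained by starting at any edge of $T$ and exploring that tree outwards, one new vertex at a time.

Start at an edge containing $e_0$, and reveal $e_0$ first. Every later vertex $v$ satisfies
$$h(\phi_v\mid\text{all earlier vertices})\gtrsim\log n-L/\lambda.\tag{6}$$
By (P2), this remains true when we condition on only some of the earlier vertices. The chain rule gives (4).

It remains to check injectivity. If $k<r$, the right side of (6) is at least $\frac12\log n$, so collisions have probability $o(1)$ by (P4). If $k=r$, then $\nu$ is the law of $X$, and collisions have probability at most $v(T)^2/d_0\le1/4$. ∎

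## 4. Proof of Theorem 2

The numbers $\rho_j$ are non-increasing, by convexity of $\binom jq$. A subgraph of $K^q_t$ on $j$ vertices has $\rho\ge\rho_j$, so we may use $\rho_j$ in (5). Lemma 8 gives the upper bound.

The edges through a fixed vertex give the lower bound $\Omega(pn^{r-1})$. For the other terms we place a Behrend-type construction on only some of the $r$ parts. The next lemma is essentially due to Gowers and Janzer [3].

**Lemma 9.** Fix $u>q\ge2$ and $\varepsilon>0$. For every $N$ there is a $u$-partite $u$-graph $R$ with parts of size $N$ and $\Omega(N^{q-\varepsilon})$ edges such that:

(i) every $q$-set lies in at most one edge;

(ii) if all $q$-subsets of a set of more than $q$ vertices lie in edges, then the whole set lies in one edge.

*Proof.* At least $B^{qd}/(dB^2)^{q^2}$ tuples $(z_1,\dots,z_q)\in([B]^d)^q$ share the same Gram matrix. For each of them take the edge $(y_1,\dots,y_u)$, where $y_i=\sum_a i^{a-1}z_a$ lies in the $i$-th copy of $[qu^qB]^d$. Take $d$ large and $B=\lfloor N^{1/d}/(qu^q)\rfloor$, and pad the parts with isolated vertices. This gives the required number of edges; for bounded $N$ one edge suffices. Property (i) holds because Vandermonde matrices are invertible.

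For any $q+1$ parts there are nonzero coefficients $c_i$ such that $\sum c_iy_i=0$ in every edge. Each inner product $\langle y_i,y_{i'}\rangle$, including the case $i=i'$, is the same in all edges. So any $q+1$ vertices that pairwise lie in edges satisfy $\|\sum c_iy_i\|^2=0$. An edge containing $q$ of them therefore contains the last. This proves (ii). ∎

Fix $j$ with $q<j\le t$. Put
$$u=r-t+j,\qquad\lambda=u-q,\qquad N=\big\lceil(pn^{r-q+\rho_j})^{1/(\lambda+\rho_j)}\big\rceil.$$
Then $\Phi(\rho_j,\lambda)=\Theta(pn^rN^{-\lambda})$. If $N>n/r$, this is $O(pn^{r-1})$ and we are done.

Otherwise replace each vertex of $R$ by $b=\lfloor n/(rN)\rfloor$ clones, and add $t-j$ further parts of size $\lfloor n/r\rfloor$. Let $W$ consist of all transversal $r$-sets whose first $u$ vertices lie over an edge of $R$. Then
$$e(W)=\Theta(e(R)b^un^{t-j})=\Omega(n^rN^{-\lambda-\varepsilon}).$$

In a copy of $(K_t^q)^{(r)}$ in $W$, the $t$ original vertices lie in different parts. At least $j$ of them lie in the first $u$ parts. By Lemma 9, the copy of $(K^q_j)^{(r)}$ on $j$ such vertices has all its edges over a single edge of $R$. Call copies of $(K_j^q)^{(r)}$ of this kind *bad*. There are $O\big(e(R)b^j(b^\lambda n^{t-j})^{\binom jq}\big)$ bad copies.

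Intersect $W$ with $G^r_{n,p'}\subseteq G^r_{n,p}$, where $p'=p/\log n$. The expected number of surviving bad copies, divided by $p'e(W)$, is
$$O\Big(\big(p'b^{\lambda+\rho_j}n^{t-j}\big)^{\binom jq-1}\Big)=o(1),$$
by the choice of $N$ and because $\lambda+t-j=r-q$. Also $p'e(W)\to\infty$ for small $\varepsilon$.

Delete an edge from each bad copy. By the Chernoff and Markov inequalities, a.a.s. $(1-o(1))p'e(W)\ge\Phi(\rho_j,\lambda)n^{-\varepsilon-o(1)}$ edges remain. They contain no $(K_t^q)^{(r)}$, and $\varepsilon$ was arbitrary. ∎

## 5. Proof of Theorem 3

Let $G=C_{2\ell+1}$, and assume $\delta n\ge(\log n)^{C_1}$ for a large constant $C_1$.

### Step 1: three coordinates

Condition $X$ on $\mathcal M_2$ and on the event that $x=3$ minimises $D(x\mid\{1,2\})$ over $x\ge3$. Condition further on the most likely joint value of the parts containing $X_1,X_2,X_3$ and of the integers
$$\alpha=\lfloor\iota(X_1;X_2)\rfloor,\qquad\beta=\lfloor D(3\mid\{1,2\})\rfloor.$$
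There are $O(\log^2n)$ possible values, so (P3) applies.

We have $0\lesssim\alpha\lesssim D(2\mid1)\lesssim D(\{1,2\})$. Lemma 5 therefore gives
$$\alpha+(r-2)\beta\lesssim L.\tag{7}$$
By minimality $D(2\mid 1)\lesssim D(3\mid1)$, and (3) gives $D(2\mid1)\lesssim L/2$. Hence
$$\begin{aligned}
&\iota(X_3;X_2\mid X_1)=D(3\mid\{1,2\})-D(3\mid1)\lesssim\beta-\alpha,\\
&\iota(X_3;X_1)\lesssim D(3\mid 1)\lesssim\beta,\\
&h(X_2)-2\alpha\gtrsim\log n-2D(2\mid1)\gtrsim\log(\delta n).
\end{aligned}\tag{8}$$
The same bounds hold with $1$ and $2$ interchanged. In particular $\alpha\lesssim\beta$.

Put $\eta=\min\{\alpha/(\ell-1),\,\beta-\alpha\}$. Then
$$\beta\ge\alpha+\eta\ge\ell\eta,\qquad \alpha\ge\tfrac{\ell-1}\ell(\alpha+\eta).$$
Combining these with (7) and $\alpha\lesssim\beta$ gives
$$\eta\lesssim\sigma L,\qquad\alpha+\eta\lesssim\ell\sigma L,\qquad\beta+\eta\lesssim\alpha+\beta\lesssim\frac{2L}{r-1}\le2\ell\sigma L.\tag{9}$$

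### Step 2: a step that loses little information

This step is analogous to finding a slowly expanding layer in the Bondy–Simonovits argument.

Let $W_0,\dots,W_{2\ell-2}$ be the Markov chain in which $(W_j,W_{j+1})$ has the law of $(X_1,X_2)$ for even $j$ and of $(X_2,X_1)$ for odd $j$. By the Markov property,
$$\sum_{j=0}^{\ell-2}\iota(W_{j+1};W_\ell\mid W_j)=h(W_\ell\mid W_0)-h(W_\ell\mid W_{\ell-1})\lesssim\alpha.$$
So for some $j\le\ell-2$ the event
$$\mathcal E:\quad\iota(W_{j+1};W_\ell\mid W_j)\le\frac\alpha{\ell-1}+C\log\log n$$
has probability at least $1/(2\ell)$.

Put $Y_a=W_{j+a}$ for $0\le a\le\ell$, and $Z=Y_\ell$. Given the chain, sample $A$ from the law of $X_3$ given $\{X_1,X_2\}=\{Y_0,Y_1\}$. Both $Y_0,Y_1,\dots,Y_\ell$ and $A,Y_1,\dots,Y_\ell$ are Markov chains. Data processing and (8) give
$$\iota(A;Z\mid Y_0)\lesssim\iota(A;Y_1\mid Y_0)\lesssim\beta-\alpha,$$
$$\iota(A;Z\mid Y_0)\lesssim\iota(Y_1;Z\mid Y_0)\lesssim\iota(Y_1;W_\ell\mid Y_0).$$
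Now condition on $\mathcal E$. We obtain
$$\iota(A;Z\mid Y_0)\lesssim\eta.\tag{10}$$
By (P3), the identities for $h$ expressing the two Markov properties still hold up to $\approx$.

### Step 3: the cycle

Given $(A,Y_0,Z)$, sample two tuples independently:

* $U=(U_1,\dots,U_{\ell-1})$ from the law of $(Y_1,\dots,Y_{\ell-1})$ given $(Y_0,Z)$;
* $U'=(U'_1,\dots,U'_{\ell-1})$ from the law of $(Y_1,\dots,Y_{\ell-1})$ given $(A,Z)$.

Thus $(Y_0,U,Z)$ and $(A,U',Z)$ have the laws of the two conditioned chains. Let $\phi$ map $G$ to the closed walk
$$A,\ Y_0,\ U_1,\dots,U_{\ell-1},\ Z,\ U'_{\ell-1},\dots,U'_1,\ A.$$
We identify the vertices of $G$ with these variables. By (P3), each edge satisfies the second condition of admissibility. An edge $xy$ avoiding $A$ has $\iota(x;y)\approx\alpha$, and the two edges at $A$ have $\iota(x;y)\lesssim\beta$.

We check injectivity. The vertex $A$ lies in a part of its own, and $Y_0,U'_1$ lie in different parts. Let $x$ be one of $U_1,\dots,U_{\ell-1},U'_2,\dots,U'_{\ell-1}$, with neighbours $x^-,x^+$ on the cycle. By conditional independence and the Markov identities,
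$$h(x\mid\text{all other vertices})\approx h(x)-\iota(x;x^-)-\iota(x;x^+)+\iota(x^-;x^+)\gtrsim h(x)-2\alpha.$$
Also $h(Z\mid Y_0)$ and $h(Z\mid U_1')$ are both $\gtrsim h(Z)-\alpha$. By (8), all these quantities are $\gtrsim\log(\delta n)$. This covers every pair of vertices. By (P4), $\phi$ is injective with probability $1-o(1)$ if $C_1$ is large, so it is admissible.

### Step 4: bounding $\kappa$

For $G'\subseteq G$ put
$$\xi(G')=\sum_{x\in V(G')}h(x)-h(\phi_{V(G')})-\sum_{xy\in G'}\iota(x;y).$$
Then
$$\kappa(G')=\xi(G')+\sum_{x\in V(G')}(\deg_{G'}x-1)\,h(x).$$

The paths $(Y_0,U,Z)$ and $(A,U',Z)$ have $\xi\approx0$, by the Markov identities. By construction,
$$h(\phi)=h(A,Y_0,Z)+h(U\mid Y_0,Z)+h(U'\mid A,Z).$$
Substituting this and using (10), we get
$$\xi(G)\approx\iota(A;Z\mid Y_0)-\iota(A;Z)\lesssim\eta.$$
By (9),
$$\kappa(G)\lesssim(2\ell+1)\log n+\sigma L.\tag{11}$$

Now let $G'$ be a proper subgraph with $g\ge2$ edges and $c$ components. It has $g-c$ vertices of degree two, and the missing edges form $c$ arcs. Choose one edge from each arc.

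We recover $G$ from $G'$ by adding pendant edges and then the $c$ chosen edges. Adding a new vertex $x$ adjacent to an existing vertex $y$ changes $\xi$ by
$$h(x\mid y)-h(x\mid\text{all existing vertices})\gtrsim0.$$
Adding a chosen edge $xy$ lowers $\xi$ by $\iota(x;y)$. Hence
$$\kappa(G')\lesssim(g-c)\log n+\eta+\sum_{xy\text{ chosen}}\iota(x;y).$$
There are two cases.

* If some missing edge avoids $A$, choose it, and bound each other term of the sum by $\log n$. This gives $\kappa(G')\lesssim(g-1)\log n+\alpha+\eta$.
* Otherwise $c=1$ and $g\ge2\ell-1\ge3$, and $\kappa(G')\lesssim(g-1)\log n+\beta+\eta$.

In both cases (9) gives
$$\kappa(G')\lesssim(g-1)(\log n+\ell\sigma L).\tag{12}$$

### Step 5: conclusion

By (11) and (12), Lemma 8 applies with $M=n^{r-1}(\log n)^{C_1}$ and
$$\tau=\max\{n^{1+1/(2\ell)}\delta^{-\sigma/(2\ell)},\ n\delta^{-\ell\sigma}\}.$$
If $r\ge2\ell+1$, then $(2\ell^2-1)\sigma\le1$, so the first term dominates for $1/n\le\delta\le1$. This proves (a). Part (b) follows from (11) and Lemma 6 with $G'=G$.

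For (c), let $F=C^{(r)}_{2\ell+1}$, and let $t_F$ and $t_e$ denote the homomorphism densities of $F$ and of a single edge. We use the main theorem of Nie and Spiro [10], specialised to $F$. It states that if $\gamma$ is the supremum of those $x$ for which some $r$-graph $R$ has $t_F(R)=t_e(R)^{2\ell+1+x}>0$, then for $p\ge p_0$, a.a.s.
$$\mathrm{ex}(G^r_{n,p},F)\ge n^{1+1/(2\ell)-o(1)}(p/p_0)^{\gamma/(2\ell+\gamma)}.$$
The edges through one vertex give $\Omega(pn^{r-1})$, so it suffices to show $\gamma\ge\sigma$ (compare [2]).

Take $R$ as in the hypothesis, with at most $N^{1+1/\ell}$ edges. After splitting vertices of large degree, we may assume that it has $\Theta(N)$ vertices and maximum degree $O(N^{1/\ell})$.

A homomorphism $F\to R$ gives a closed walk of length $4\ell+2$ in the incidence graph. By the girth condition, this walk traces a tree. Each visit to a hyperedge enters and leaves by different vertices, so each hyperedge used is visited at least twice. The image is thus connected and has at most $\ell$ edges.

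There are therefore $O(N^2)$ homomorphisms. Since $t_e(R)=N^{-(r-1-1/\ell)-o(1)}$, we get
$$\gamma\ge\frac{1/\ell}{r-1-1/\ell}=\sigma.\qquad∎$$

## 6. Proof of Theorem 4

We build a graph whose degree is about the square root of its order, in which every edge lies in many triangles but every 4-cycle is confined to a small block. The input is a large set in $PG(5,K)$ with no four points coplanar. Such sets are due to Cooperstein (see [14]); we include a short proof.

**Lemma 10.** For every odd prime power $K$, there is a set $\mathcal P$ of $K^2-K$ vectors in $\mathbb F_K^6$, any four of which are linearly independent.

*Proof.* Fix a non-square $\omega\in\mathbb F_K$, and consider the vectors $P=(1,u,v,u^2-\omega v^2)$ with $v\ne0$. Any three are independent, because $u^2-\omega v^2$ has degree exactly two on every affine line.

Let $\theta_1,\theta_2,\theta_3$ be the conjugates of an element of $\mathbb F_{K^3}\setminus\mathbb F_K$, and put $\Theta_i=(1,\theta_i,0,\theta_i^2)$. Over $\mathbb F_{K^3}$ these form a basis of the hyperplane $\Pi=\{z_2=0\}$, in coordinates $z_0,\dots,z_3$. No $P$ lies in $\Pi$.

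The quadratic forms vanishing at all three $\Theta_i$ form a Galois-invariant space of dimension $7$. It therefore has a basis $f_0,\dots,f_6$ defined over $\mathbb F_K$. We may take $f_0=z_0z_3-z_1^2+\omega z_2^2$, which vanishes at every $P$. Let $\mathcal P$ consist of the vectors $(f_1(P),\dots,f_6(P))$.

Take distinct $P_1,\dots,P_4$. We have two non-incidences.

* $P_4\notin\langle\Theta_3,P_2,P_3\rangle$. Otherwise the Galois-invariant space $\langle P_2,P_3,P_4\rangle$ contains $\Theta_3$, hence all $\Theta_i$, and so equals $\Pi$.
* $P_4\notin\langle\Theta_1,\Theta_2,P_1\rangle$. Otherwise $P_4-aP_1\in\langle\Theta_1,\Theta_2\rangle$ for some $a$, and comparing $z_2$-coordinates gives $a\in\mathbb F_K$. The coefficients of $P_4-aP_1$ in the basis $\Theta_i$ are then conjugate. One is zero, so all are, and $P_4=P_1$.

Thus some product of two linear forms vanishes at $\Theta_1,\Theta_2,\Theta_3,P_1,P_2,P_3$ but not at $P_4$. In any linear relation among the four corresponding vectors, the fourth coefficient is therefore zero. By symmetry, all coefficients are zero. ∎

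Let $K$ be a power of $7$, and let $\chi:\mathbb F_K\to\mathbb F_7$ be a nonzero additive map. Put $S=\{0,1,3\}\subseteq\mathbb F_7$. The six differences of distinct elements of $S$ are all different.

For $z\in\mathbb F_K^6$ and $w\in\mathcal P$, define the *block* with *direction* $w$ by
$$B(z,w)=\{(\chi(c),\,z+cw):\ c\in\mathbb F_K,\ \chi(c)\in S\}\subseteq S\times\mathbb F_K^6.$$
A block has $K/7$ vertices in each of the three parts $\{i\}\times\mathbb F_K^6$. The blocks of a given direction partition the vertex set, so there are $\Theta(K^7)$ blocks.

Let $\Gamma$ be the union of the complete tripartite graphs on the blocks. An edge of $\Gamma$ determines its direction, and hence its block.

**Lemma 11.** Every closed walk $x_1x_2x_3x_4$ in $\Gamma$ has $x_1=x_3$, or has $x_2=x_4$, or has all its edges in one block.

*Proof.* Write $x_j=(i_j,z_j)$, with indices modulo $4$. Then $z_{j+1}-z_j=c_jw_j$, where $w_j\in\mathcal P$ and $\chi(c_j)=i_{j+1}-i_j\ne0$. Since $\sum c_jw_j=0$, Lemma 10 shows that no direction occurs exactly once. If all four directions agree, the walk lies in one block.

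Otherwise the steps split into two pairs $\{j,j'\}$ with $w_j=w_{j'}$ and $c_j=-c_{j'}$. The differences in $S$ are distinct, so $(i_{j'},i_{j'+1})=(i_{j+1},i_j)$. This excludes $j'=j+2$, since $i_{j+2}\ne i_{j+1}$. So two consecutive steps cancel, which gives $x_1=x_3$ or $x_2=x_4$. ∎

*Proof of Theorem 4.* Let $K$ be the largest power of $7$ with $K^{11}\le pn^2$. Then $K\to\infty$, and $K^8\le n$ because $p\le n^{-5/8}$. Replace each vertex of $\Gamma$ by $b=\lfloor n/(3K^6)\rfloor\ge K^2/4$ clones. For each block, take the complete 3-partite 3-graph on the clones of its vertices. These 3-graphs are edge-disjoint.

Let $\varepsilon>0$ be a small constant and put $p'=\varepsilon/(Kb^2)$, so that $p'\le p$. Keep only the triples in $G^3_{n,p'}\subseteq G^3_{n,p}$. Each block keeps $\mu=p'(Kb/7)^3=\Theta(\varepsilon K^2b)$ triples in expectation. Within each block, delete one triple from each of the following configurations.

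1. Two triples $\{u,v,x\},\{u',v,x'\}$ meeting only in $v$, where $u,u'$ are clones of the same vertex. Their expected number is $O(\mu p'Kb^2)=O(\varepsilon\mu)$.
2. A copy of $C_4^{(3)}$. Their expected number is $O(\mu p'^3(Kb)^5)=O(\varepsilon^3\mu K^2/b)=O(\varepsilon^3\mu)$.

The remaining 3-graph is $C_4^{(3)}$-free. Indeed, the four vertices of degree two in a copy project to a closed walk in $\Gamma$. By Lemma 11, the copy would contain a configuration of type 1 or type 2 within one block.

For small $\varepsilon$, the number of surviving triples in a block has mean at least $\mu/2$ and second moment $O(\mu^2)$. Different blocks are independent, and there are $\Theta(K^7)$ of them. By Chebyshev's inequality, a.a.s. the total is
$$\Omega(K^7\mu)=\Omega(K^9b)=\Omega(nK^3)=\Omega(p^{3/11}n^{17/11}).\qquad∎$$

## 7. What remains open

The sharpness in Theorem 3(c) is conditional; all other results here are unconditional. For $C_4^{(3)}$, the exponent is still undetermined when $n^{-5/6}<p<n^{-5/8}$. In that range the best upper bound I know is $\tilde O(p^{1/5}n^{3/2})$, from [9].
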